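\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\chiStable}{\chi_{\mathrm{stable}}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathcal{P}}

\title{Stable Coloring Can Require\\ Nearly Exponentially Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every vertex of a graph $G$ ranks the colors. A proper coloring is \emph{stable} if there is no cycle on which each vertex prefers the color of the next. The \emph{stable chromatic number} $\chiStable(G)$ is the smallest palette size that guarantees a stable coloring for all rankings. Koana, Oh, and Yoneda proved that $\chiStable(G)\le 2^\Delta$ for graphs of maximum degree $\Delta$, while no superlinear lower bound was known.
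We show that their exponential bound is nearly optimal: some graphs require $2^{\Omega(\Delta/\log^5\Delta)}$ colors, even to color half of the vertices. Conversely, $2^{O(\Delta\log\log\Delta/\log\Delta)}$ colors always suffice for all but a vanishing fraction of the vertices.
We also show that, for every fixed $d\ge3$, the largest stable chromatic number of an $n$-vertex $d$-degenerate graph is subpolynomial but not polylogarithmic in $n$. For interval graphs, it is linear in the clique number.
\end{abstract}

\section{Introduction}

A proper coloring distributes shareable resources among agents so that conflicting agents receive different ones. If the agents care which resource they get, they may trade after the assignment has been made. \citet{koana2026} call a coloring \emph{stable} if no cycle of neighboring agents can all gain by passing their colors around. They define the \emph{stable chromatic number} $\chiStable(G)$ as the number of colors needed to guarantee such a coloring of $G$, whatever the preferences are.

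For example, consider assigning channels to wireless access points, where nearby access points must use different channels. Each operator ranks the channels by local signal quality. Neighboring operators who benefit from exchanging channels may do so, and thereby interfere with a third party. If each access point has at most $\Delta$ neighbors, then $\Delta+1$ channels suffice to avoid interference. To remove the incentive to trade as well, the best known guarantee is $2^\Delta$ channels \citep{koana2026}.

The known lower bounds are far smaller. \citeauthor{koana2026} prove that $\chiStable(G)$ is at least the Grundy number $\Gamma(G)$, which never exceeds $\Delta+1$, and they show that the triangular prism needs at least $\Delta+2$ colors. This leaves open whether stability is almost free or prohibitively expensive. In this paper, we address two questions: Do polynomially many colors in $\Delta$ suffice? Which other guarantees of greedy coloring survive when we require stability?

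\paragraph{Our Contributions}
Our main result, proved in Section~\ref{sec:lower}, is that some graphs of maximum degree at most $\Delta$ satisfy
\[
    \chiStable(G)\ge 2^{\Omega(\Delta/\log^5\Delta)}.
\]
Thus the bound $2^\Delta$ is optimal up to a polylogarithmic factor in the exponent. The lower bound persists even if we may discard half of the vertices after seeing the preferences.

In Section~\ref{sec:upper}, we show that a lower bound with this robustness must lose a polylogarithmic factor in the exponent. Together, the two results show that the number of colors needed to stably color, say, $99\%$ of the vertices is $2^{\Delta/(\log\Delta)^{\Theta(1)}}$ in the worst case.

In Section~\ref{sec:classes}, we consider two other classes on which greedy coloring performs well. Graphs of bounded degeneracy can be stably colored with $n^{o(1)}$ colors, but bipartite $3$-degenerate graphs may already need $2^{\Omega(\sqrt{\log n})}$. For interval graphs, whose study was proposed by \citeauthor{koana2026}, we prove that $\chiStable(G)$ is within a constant factor of the clique number. Table~\ref{tab:summary} collects these results.

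\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
 & & \multicolumn{2}{c}{Colors Needed for Stability}\\
\cmidrule(l){3-4}
Graph Class & $\Gamma(G)$ & Upper Bound & Lower Bound\\
\midrule
Maximum degree $\Delta$ & $\le\Delta+1$ & $2^\Delta$ & $2^{\Omega(\Delta/\log^5\Delta)}$\\
\quad coloring $99\%$ of the vertices & & $2^{O(\Delta\log\log\Delta/\log\Delta)}$ & $2^{\Omega(\Delta/\log^5\Delta)}$\\
$d$-degenerate, fixed $d\ge3$ & $O(\log n)$ & $2^{O((\log n)^{d/(d+1)})}$ & $2^{\Omega(\sqrt{\log n})}$\\
Interval, clique number $\omega$ & $\le8\omega$ & $50\omega$ & $\omega$\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds. The entries in the last two columns are new, except for the bound $2^\Delta$ of \citet{koana2026} and the trivial bound $\omega$.}
\label{tab:summary}
\end{table}

\paragraph{Related Work}
The model is due to \citet{koana2026} and extends the housing market of \citet{shapley1974}. Their general upper bounds come from acyclic orientations in which each vertex reaches few others, a notion that also appears in local computation \citep{even2018}. Allocation under conflicts has also been studied with fairness in place of stability; see \citet{haviv2026}.

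The Grundy number is the largest number of colors that First-Fit uses over all vertex orders. It is $O(d\log n)$ on $d$-degenerate graphs \citep{irani1994} and linear in the clique number on interval graphs \citep{kierstead1988}. More generally, $\Gamma(G)\le8(\pw(G)+1)$, where $\pw(G)$ is the pathwidth \citep{dujmovic2012}. Since $\Gamma(G)\le\chiStable(G)$, Theorem~\ref{thm:pathwidth} strengthens the last two results, apart from the constant. We credit the standard tools in our proofs where we use them.

\section{Preliminaries}

Graphs are finite and simple, $n$ denotes the number of vertices, and $[k]=\{1,\dots,k\}$. We write $\log$ for the binary logarithm.

A \emph{preference profile} gives each vertex $v$ a strict total order $\succ_v$ on the positive integers. When the palette is $[k]$, only the restriction to $[k]$ matters, and ``favorite'' refers to this restriction. Under a proper coloring $\phi\colon V\to[k]$, a vertex $u$ \emph{envies} a neighbor $v$ if $\phi(v)\succ_u\phi(u)$. We call $\phi$ a \emph{stable $k$-coloring} if the envy relation has no directed cycle, including cycles of length two. Then $\chiStable(G)$ is the least $k$ for which a stable $k$-coloring exists under every profile.

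A \emph{priority order} for a map $\phi\colon V\to[k]$ is a linear order $<$ on $V$ such that
\[
    \phi(u)\succ_u\phi(v)\qquad\text{whenever $u$ and $v$ are adjacent and $u<v$.}
\]
A map is a stable coloring if and only if it has a priority order. Indeed, a priority order forces properness and makes all envy point to earlier vertices. Conversely, a reverse topological order of the envy relation is a priority order.

Let $\reach(G)$ be the least $R$ such that $G$ has an acyclic orientation in which each vertex reaches at most $R$ vertices, counting itself.

\begin{theorem}[\citealp{koana2026}]\label{thm:koy}
Every graph $G$ of maximum degree $\Delta$ satisfies $\Gamma(G)\le\chiStable(G)\le\reach(G)\le2^\Delta$.
\end{theorem}

\section{Lower Bound in Terms of Maximum Degree}\label{sec:lower}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ with the following property. For every sufficiently large $\Delta$, there are a graph $G$ of maximum degree at most $\Delta$, an integer $k\ge2^{\gamma\Delta/\log^5\Delta}$, and a preference profile under which no induced subgraph on at least half of the vertices has a stable $k$-coloring. In particular, $\chiStable(G)>k$.
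\end{theorem}

The graph is a union of cliques of size $q=\Theta(\Delta/\log\Delta)$. Each vertex sorts the colors into $\Theta(q/\log^4q)$ levels. The expected level sizes grow geometrically, so most vertices have an empty best level even though the palette is nearly exponential. In any coloring, some other level is then used polylogarithmically many times per clique on average.

Within a level, a vertex compares colors lexicographically, using random orders on the symbols. Stability requires many of these random comparisons to come out favorably. A direct union bound over all colorings fails, because each vertex has $\log k$ bits of freedom. We arrange the graph so that the symbols being compared can be recovered from only $O(\log q)$ bits per vertex. The recovery uses polynomial interpolation, as in the codes of \citet{reed1960}.

Section~\ref{subsec:construction} gives the construction. Section~\ref{subsec:bundles} extracts the required comparisons from a stable coloring, and Sections~\ref{subsec:traces} and~\ref{subsec:probability} carry out the union bound.

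\subsection{The Graph and the Preferences}\label{subsec:construction}

Let $\ell$ be a sufficiently large integer, and set
\begin{gather*}
    q=2^\ell,\qquad t=28\ell,\qquad r=2t-1,\qquad m=16t\ell,\qquad M=8\ell^2m,\\
    L=\left\lfloor\frac{q}{24M}\right\rfloor,\qquad k=2^{L-3}.
\end{gather*}
Thus $M=\Theta(\ell^4)$ and $\log k=\Theta(q/\ell^4)$. Let $\F$ be the field with $q$ elements, and let $\Pol$ be the set of polynomials over $\F$ of degree less than $r$. We need the following instance of the probabilistic Ramsey bound of \citet{erdos1947}.

\begin{lemma}\label{lem:pi}
There is a map $\pi\colon\F\times\Pol\to\{0,1\}$ such that, for every $I\subseteq\F$ of size $m$, there are fewer than $2\ell$ polynomials $f\in\Pol$ for which $\pi(\cdot,f)$ is constant on $I$.
\end{lemma}

\begin{proof}
For a uniformly random map, a union bound over $I$ and $2\ell$ distinct polynomials bounds the failure probability by
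$q^m q^{2\ell r}2^{-2\ell(m-1)}=q^{2\ell r+2-m}<1$.
\end{proof}

Fix such a map $\pi$. Let $T$ be the complete binary tree whose nodes have depths $0,\dots,L$. Label its edges by $1,2,3$ so that edges sharing a node have different labels. For $g\in[3]$, let $\alpha_g$ be the involution of $V(T)$ that swaps the ends of every edge labeled $g$ and fixes all other nodes.

\paragraph{Vertices}
An \emph{array} is a matrix over $\F$ with $2q$ rows and $t$ columns. A vertex $v$ of $G$ is a tuple consisting of a \emph{port} $p_v\in\F$ and, for each color $c\in[k]$, a node $\sigma(v,c)$ of $T$ and an array $a(v,c)$. Every such tuple is a vertex. Let $N=n/q$ be the number of vertices with a given port.

For $j\in[t]$ and $s\in[q]$, the \emph{$s$th block of type $j$} is a list of $r$ array positions. It starts with position $(s,j)$ and continues, in a fixed order, with the $2(t-1)$ positions in rows $2s-1$ and $2s$ outside column $j$. Thus the blocks of type $j$ advance through the other columns twice as fast as through column $j$. They are disjoint and cover all positions except the last $q$ of column $j$.

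If $b_0,\dots,b_{r-1}$ are the entries of $a(v,c)$ in the $s$th block of type $j$, define
\[
    f_{j,s}(v,c)=\sum_{i=0}^{r-1}b_i(X-p_v)^i\in\Pol.
\]
For a fixed port, this is a bijection between the contents of the block and $\Pol$. We will use two consequences.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The value of $f_{j,s}(v,c)$ at $p_v$ is the entry $(s,j)$ of $a(v,c)$.
\item\label{P2} Given $p_v$, the polynomials $f_{j,1}(v,c),\dots,f_{j,s}(v,c)$ determine the first $2s$ rows of $a(v,c)$ outside column $j$.
\end{enumerate}

\paragraph{Edges}
For $g\in[3]$ and $j\in[t]$, the \emph{$(g,j)$-signature} of $v$ lists, for every color $c$,
\begin{itemize}
\item the polynomials $f_{j,1}(v,c),\dots,f_{j,q}(v,c)$;
\item the last $q$ entries of column $j$ of $a(v,c)$;
\item the node $\sigma(v,c)$ if $\pi(p_v,f_{j,1}(v,c))=0$, and the node $\alpha_g(\sigma(v,c))$ otherwise.
\end{itemize}
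Two distinct vertices are adjacent if they have the same $(g,j)$-signature for some $g$ and $j$.

For each port and each possible $(g,j)$-signature, exactly one vertex has that port and signature: the first two items specify its arrays, and the third then specifies its nodes. Hence the $(g,j)$-signatures partition the vertices into $N$ cliques, each containing one vertex of every port. We call them \emph{$(g,j)$-cliques}. The maximum degree of $G$ is at most $3t(q-1)$.

Call a vertex $v$ \emph{typical} if none of its nodes $\sigma(v,c)$ is the root and, for each $j$, the $k$ sequences $(f_{j,s}(v,c))_{s\in[q]}$ are distinct. Since $k\le2^q$, the fraction of vertices that are not typical is at most
\[
    k2^{-L}+tk^2q^{-rq}\le\tfrac14.
\]

\paragraph{Preferences}
For every vertex $v$ and array position $(s,j)$, choose a uniformly random linear order $\rhd_{v,s,j}$ on $\F$, all independently. Of two colors, $v$ prefers the one whose node $\sigma(v,\cdot)$ has smaller depth. If the depths are equal, it reads the two arrays $a(v,\cdot)$ row by row. At the first position $(s,j)$ where they differ, it prefers the color whose entry is larger under $\rhd_{v,s,j}$. Any remaining tie goes to the smaller color.

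For strings $y,z$ over $\F$ of the same length, at most $2q$, write $y\unrhd_{v,j}z$ if $y=z$ or if $y_s\rhd_{v,s,j}z_s$ at the first index $s$ where they differ.

\subsection{From a Stable Coloring to Bundles}\label{subsec:bundles}

Fix an outcome of the random orders. Suppose that $\phi$ is a stable $k$-coloring of an induced subgraph on at least $n/2$ vertices, with priority order $<$. For a colored vertex $v$, abbreviate
\[
    A(v)=a(v,\phi(v)),\qquad F_{j,s}(v)=f_{j,s}(v,\phi(v)).
\]

At least $n/4$ colored vertices are typical. Hence there are $h\in[L]$, $g\in[3]$, and a set $U_0$ of at least $n/(12L)\ge2MN$ typical colored vertices $v$ such that $\sigma(v,\phi(v))$ has depth $h$ and the edge to its parent has label $g$. From now on, a \emph{$j$-clique} means a $(g,j)$-clique. If $u,v\in U_0$ lie in the same $j$-clique, then
\begin{equation}\label{eq:shared}
    f_{j,s}(u,\phi(v))=F_{j,s}(v)\qquad\text{for all }s\in[q].
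\end{equation}

\begin{lemma}\label{lem:depth}
Let $u,v\in U_0$ lie in the same $j$-clique, with $u<v$. Then $\pi(p_u,F_{j,1}(v))=\pi(p_v,F_{j,1}(v))$, and $\sigma(u,\phi(v))$ has depth $h$.
\end{lemma}

\begin{proof}
Compare the nodes listed for the color $\phi(v)$ in the signatures of $u$ and $v$. If the two bits differ, then $\sigma(u,\phi(v))=\alpha_g(\sigma(v,\phi(v)))$. This is the parent of $\sigma(v,\phi(v))$ and has depth $h-1$. Hence $\phi(v)\succ_u\phi(u)$, contradicting $u<v$. The bits are therefore equal, and so $\sigma(u,\phi(v))=\sigma(v,\phi(v))$.
\end{proof}

Discard every vertex that, for some $j$, is among the first $m$ vertices of $U_0$ in its $j$-clique. This removes at most $tmN\le MN$ vertices. Let $U$ consist of exactly $MN$ of the remaining vertices of $U_0$.

If $v\in U$, then by Lemma~\ref{lem:depth}, the function $\pi(\cdot,F_{j,1}(v))$ is constant on the ports of the first $m$ vertices of $U_0$ in its $j$-clique. Lemma~\ref{lem:pi} now gives:
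\begin{equation}\label{eq:few}
    \text{In each $j$-clique, $F_{j,1}$ takes fewer than $2\ell$ values on $U$.}
\end{equation}
Partition the vertices of $U$ in each $j$-clique into \emph{classes} according to $F_{j,1}$.

Let $u_1<\dots<u_z$ be a class in a $j$-clique. For $i<z$, let $s_i$ be the length of the longest common prefix of the sequences $(F_{j,s}(u))_{s\in[q]}$ for $u\in\{u_i,\dots,u_z\}$. These sequences are distinct by~\eqref{eq:shared}, because $\phi$ is proper and $u_z$ is typical. Hence
\[
    1\le s_1\le\dots\le s_{z-1}<q.
\]
For each $S\in\{1,2,4,\dots,q/2\}$, we call the set $\{u_i:i<z,\ S\le s_i<2S\}$, if nonempty, a \emph{bundle of type $j$ and scale $S$}. Bundles of the same type are disjoint, and by~\eqref{eq:few} there are at most $2\ell^2tN$ bundles.

For a member $u$ of a bundle $B$ of type $j$ and scale $S$, let $y^B(u)\in\F^{2S}$ be the first $2S$ entries of column $j$ of $A(u)$. For a sequence $Z$ of polynomials, let $Z(p)$ be the string of their values at $p$.

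\begin{lemma}\label{lem:bundle}
Every bundle $B$ of type $j$ and scale $S$ has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} For each $s\le S$, the polynomial $F_{j,s}(u)$ is the same for all $u\in B$.
\item\label{B2} There are distinct $Z,Z'\in\Pol^{2S}$ such that every $u\in B$ satisfies
\[
    y^B(u)\unrhd_{u,j}Z(p_u)\qquad\text{and}\qquad y^B(u)\unrhd_{u,j}Z'(p_u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Property~\ref{B1} holds by definition. Let $u_i$ be the last member of $B$. Since $s_i<2S$, there are $w,w'\in\{u_i,\dots,u_z\}$ for which the sequences $Z=(F_{j,s}(w))_{s\le2S}$ and $Z'=(F_{j,s}(w'))_{s\le2S}$ are distinct. By symmetry, it suffices to check the inequality for $Z$.

Let $u\in B$. By~\eqref{eq:shared} and~\ref{P1}, the string $Z(p_u)$ consists of the first $2S$ entries of column $j$ of $a(u,\phi(w))$. Suppose that it differs from $y^B(u)$. Then $u\ne w$, so $u<w$ and $\phi(u)\succ_u\phi(w)$. By Lemma~\ref{lem:depth}, both colors have depth $h$ at $u$. This preference is therefore decided at the first position where $A(u)$ and $a(u,\phi(w))$ differ.

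We have $F_{j,s}(u)=F_{j,s}(w)$ for all $s\le S$. By~\eqref{eq:shared} and~\ref{P2}, the two arrays agree in the first $2S$ rows outside column $j$. Their first difference is thus the first difference between $y^B(u)$ and $Z(p_u)$, which gives the inequality.
\end{proof}

We now \emph{prune} the bundles by applying the following operations for as long as possible. Each step is selected by a fixed rule that depends only on the current family of bundles.
\begin{itemize}
\item Delete a bundle with fewer than $m$ members.
\item If a vertex lies in exactly one bundle of some scale, remove it from that bundle.
\end{itemize}
Properties~\ref{B1} and~\ref{B2} pass to subsets, so they still hold. In addition:
\begin{enumerate}[label=(B\arabic*),start=3]
\item\label{B3} Every pruned bundle has at least $m$ members. Each of them lies in another pruned bundle of the same scale, necessarily of a different type.
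\end{enumerate}

\begin{lemma}\label{lem:size}
The sizes of the pruned bundles sum to at least $tMN/2$.
\end{lemma}

\begin{proof}
Only the last vertex of each class is left out of the bundles of that class. Hence the sum before pruning is at least $tMN-2\ell tN$. The first operation loses at most $m\cdot2\ell^2tN=tMN/4$ in total. The second applies at most once for each vertex and scale, so it loses at most $\ell MN=tMN/28$. The claim follows because $2\ell\le M/8$.
\end{proof}

\subsection{Counting via Interpolation}\label{subsec:traces}

The \emph{trace} of the above procedure is the family of pruned bundles $B$, with their types and scales, together with the strings $y^B(u)$ for $u\in B$. Let $\mathcal{T}$ be the set of all traces that can arise, over all outcomes of the random orders, all $\phi$ and $<$, and all choices in the procedure. In particular, $\mathcal{T}$ is not random.

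\begin{lemma}\label{lem:traces}
$|\mathcal{T}|\le3q^{6MN}$.
\end{lemma}

\begin{proof}
We record the following data.
\begin{enumerate}[label=(\roman*)]
\item The label $g$ and the set $U$. There are at most $3\binom{qN}{MN}\le3(eq/M)^{MN}\le3q^{MN}$ possibilities.
\item For each $u\in U$, the number of its neighbors in $U$ that precede it. There are at most $(3tq)^{MN}\le q^{2MN}$ possibilities.
\item The polynomials $F_{1,1}(u)$ and $F_{2,1}(u)$ for all $u\in U$. By~\eqref{eq:few}, it suffices to give a list of $2\ell$ polynomials for each $1$-clique and each $2$-clique, and two list indices for each $u$. There are at most $q^{4\ell rN}(2\ell)^{2MN}\le q^{2MN}$ possibilities.
\item For each class and each scale, the size of the corresponding bundle before pruning, possibly zero. Given the classes, there are at most $q^{2\ell^2tN}\le q^{MN}$ possibilities.
\end{enumerate}
We show that (i)--(iii) determine the classes and that (i)--(iv) determine the trace, without reference to the preferences.

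Item (ii) determines the relative order of every two adjacent vertices of $U$. Indeed, some vertex has number zero, and any such vertex precedes all of its neighbors in $U$. We delete it, decrease the numbers of its neighbors by one, and repeat.

By~\ref{P2}, item (iii) determines the first two rows of $A(u)$ outside column $1$ and outside column $2$, hence entirely. The first block of every type lies in these rows. We therefore know $F_{j,1}(u)$ for all $j$ and $u\in U$, and so we know the classes. We also know the order within each class. The scales are nondecreasing along this order, so item (iv) determines the bundles. The pruning rule then determines the pruned bundles.

It remains to recover the strings. Fix a scale $S$, and let $U_S$ be the union of the pruned bundles of scale $S$. Suppose that, for some $s\le S$, we know the first $s$ rows of $A(u)$ for all $u\in U_S$. We claim that we can recover the first $2s$ rows.

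Consider a pruned bundle $B$ of type $j$ and scale $S$. By~\ref{B1}, its members share the polynomials $F_{j,1},\dots,F_{j,s}$. By~\ref{P1}, we know the values of these polynomials at the ports of the members. There are at least $m\ge r$ distinct such ports, so interpolation determines the polynomials. By~\ref{P2}, we obtain the first $2s$ rows of $A(u)$ outside column $j$ for every $u\in B$. By~\ref{B3}, this applies to each $u\in U_S$ with two different values of $j$, which proves the claim.

Applying the claim for $s=1,2,4,\dots,S$ recovers the first $2S$ rows of $A(u)$ for all $u\in U_S$. These rows contain the strings $y^B(u)$ for all pruned bundles of scale $S$.
\end{proof}

\subsection{The Probability of a Trace}\label{subsec:probability}

For a fixed trace, property~\ref{B2} of a bundle is an event concerning only the random orders.

\begin{lemma}\label{lem:probability}
A bundle $B$ of a fixed trace satisfies~\ref{B2} with probability at most $2^{-|B|/2}$.
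\end{lemma}

\begin{proof}
Let $B$ have type $j$ and scale $S$, and suppose that $Z\ne Z'$ witness~\ref{B2}. For $u\in B$, let $e(u)$ be the first index $s$ at which the three symbols $y^B(u)_s$, $Z_s(p_u)$, and $Z'_s(p_u)$ are not all equal. Set $e(u)=\infty$ if there is none. Some polynomial $Z_s-Z'_s$ is nonzero and has fewer than $r$ roots, so fewer than $r$ members have $e(u)=\infty$.

Let $R$ consist of $r$ members with the largest values of $e$, and let $e^*$ be the smallest of these $r$ values. Then $e^*\le2S\le q$. For every $s<e^*$, both $Z_s$ and $Z'_s$ equal the unique polynomial in $\Pol$ that takes the value $y^B(u)_s$ at $p_u$ for all $u\in R$. Hence the tuple $(R,e^*,Z_{e^*},Z'_{e^*})$ determines the first $e^*$ terms of both sequences. There are at most $q^{3r+1}$ such tuples.

Each $u\in B\setminus R$ has $e(u)\le e^*$. The tuple therefore determines $e(u)$ and a symbol $z_u\in\{Z_{e(u)}(p_u),Z'_{e(u)}(p_u)\}$ different from $y^B(u)_{e(u)}$. Property~\ref{B2} requires that
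\[
    y^B(u)_{e(u)}\rhd_{u,e(u),j}z_u\qquad\text{for all }u\in B\setminus R.
\]
For a fixed tuple, these are $|B|-r$ independent events of probability $1/2$. Thus the probability of~\ref{B2} is at most $2^{(3r+1)\ell+r-|B|}$. Finally, $(3r+1)\ell+r\le8t\ell=m/2\le|B|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a trace. For a bundle $B$ of type $j$, the event~\ref{B2} depends only on the orders $\rhd_{u,s,j}$ with $u\in B$. Bundles of the same type are disjoint, so these events are mutually independent. By Lemmas~\ref{lem:size} and~\ref{lem:probability}, they all hold with probability at most $2^{-tMN/4}=q^{-7MN}$.

If an induced subgraph on at least $n/2$ vertices has a stable $k$-coloring, then all bundles of some trace satisfy~\ref{B2}. By Lemma~\ref{lem:traces}, this happens with probability at most $3q^{-MN}<1$. Hence some profile admits no such coloring.

Given $\Delta$, choose the largest $\ell$ with $84\ell2^\ell\le\Delta$. Then $G$ has maximum degree at most $3tq\le\Delta$, and $\log k=\Theta(q/\ell^4)=\Theta(\Delta/\log^5\Delta)$.
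\end{proof}

\section{Upper Bound for Almost All Vertices}\label{sec:upper}

We now show that Theorem~\ref{thm:main} would be false with $k=2^{\Omega(\Delta)}$.

\begin{theorem}\label{thm:almost}
Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is sufficiently large. Under every preference profile, some induced subgraph on $(1-O(1/\log\Delta))n$ vertices has a stable $k$-coloring with $k=2^{O(\Delta\log\log\Delta/\log\Delta)}$.
\end{theorem}

We use random ranks to keep reachable sets small, as in \citet{nguyen2008}. Vertices choose tentative colors using one shared random permutation, as in min-wise hashing \citep{broder1997}. Neighbors with the same tentative color are then separated by the sequential choice rule of \citet{koana2026}.

\begin{proof}
Set $\mu=\frac14\ln\Delta$, $P=\lceil\Delta/\mu\rceil$, $K=\lceil\mu^2\rceil+1$, $D=\lceil\sqrt\Delta\rceil$, and $k=4^DK^P$. Then $k$ has the stated size.

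Each vertex $v$ independently draws a uniform number $\tau(v)\in[0,P)$, and its \emph{level} is $\lfloor\tau(v)\rfloor$. If $v$ has level $i$, let $L_v$ be its $4^DK^i$ favorite colors. Let $X_v$ be the union of $L_u$ over the neighbors $u$ of lower level. Each level contains at most $\Delta/P\le\mu$ neighbors of $v$ in expectation, so
\[
    \mathbb{E}\bigl[|X_v|/|L_v|\bigr]\le\mu\sum_{j\ge1}K^{-j}\le1/\mu.
\]

Let $H$ be the spanning subgraph formed by the edges within levels, each oriented toward its end with smaller $\tau$. Let $S_v$ be the set of vertices reachable from $v$ in $H$, including $v$. Let $S_v^+$ consist of $S_v$ and all its neighbors in $H$, in either direction. A given path of $G$ with $j$ edges starting at $v$ is a directed path of $H$ with probability at most $P^{-j}/j!$. Counting these paths and their extensions by one edge of $H$ gives
\[
    \mathbb{E}|S_v^+|\le(1+\mu)\sum_{j\ge0}\frac{\mu^j}{j!}=(1+\mu)\Delta^{1/4}.
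\]

Two colors are \emph{$v$-equivalent} if, for every $u\in S_v^+$, they lie in the same one of the sets $L_u\setminus X_u$, $L_u\cap X_u$, and $[k]\setminus L_u$. Independently of $\tau$, choose a uniformly random permutation of $[k]$. Let $c(v)$ be the first color of $L_v$ in this permutation, and let $E_v$ be its $v$-equivalence class. We \emph{keep} $v$ if
\[
    |S_v^+|\le D,\qquad c(v)\notin X_v,\qquad |E_v|\ge D.
\]
Given $\tau$, the color $c(v)$ is uniform in $L_v$. If $|S_v^+|\le D$, then at most $D3^D$ colors lie in $v$-equivalence classes of size less than $D$. Hence $v$ is not kept with probability at most
\[
    (1+\mu)\Delta^{-1/4}+1/\mu+D(3/4)^D=O(1/\log\Delta).
\]
Fix an outcome with distinct values of $\tau$ in which at least the expected number of vertices are kept. Process the kept vertices by increasing $\tau$. Let $\phi(v)$ be the favorite color of $v$ among those in $E_v$ that are not already used on $S_v\setminus\{v\}$. Such a color exists, and it lies in $L_v\setminus X_v$ because $c(v)$ does.

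Order the kept vertices by increasing level, then by decreasing position of $c(v)$ in the permutation, and then by increasing $\tau$. We check that this is a priority order. Let $u<v$ be adjacent.
\begin{itemize}
\item If $u$ has lower level, then $L_u\subseteq X_v$, so $\phi(v)\notin L_u$.
\item If the levels are equal and $c(u)\ne c(v)$, then $c(v)$ precedes $c(u)$ in the permutation, so $c(v)\notin L_u$. Since $u\in S_v^+$, also $\phi(v)\notin L_u$.
\item Otherwise, $c(u)=c(v)$ and $H$ contains the arc $v\to u$. Then $S_u\subseteq S_v\setminus\{v\}$ and $E_v\subseteq E_u$. Hence $\phi(v)$ differs from $\phi(u)$ and was available to $u$.
\end{itemize}
In each case, $\phi(u)\succ_u\phi(v)$.
\end{proof}

\section{Bounds in Terms of Degeneracy and Pathwidth}\label{sec:classes}

\subsection{Degenerate Graphs}

A graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbors, which we call its \emph{parents}. For fixed $d$, the Grundy number of such a graph is logarithmic. The stable chromatic number can be much larger. Our construction includes one branch for every possible behavior of the coloring, a device familiar from on-line coloring \citep{krawczyk2014}.

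\begin{theorem}\label{thm:degenerate-lower}
For every sufficiently large $n$, there is a bipartite $3$-degenerate graph $G$ on $n$ vertices with $\chiStable(G)\ge2^{\Omega(\sqrt{\log n})}$.
\end{theorem}

\begin{proof}
Let $k=2^h$ with $h\ge1$. For $0\le i\le h$, partition $[k]$ into intervals of length $2^i$. A \emph{row of stage $i$} has one vertex for each of these intervals. Start with one row of stage $0$, in which the vertex for $\{c\}$ ranks $c$ first.

For every row $Y$ of stage $i<h$, every $z\in Y$, and every $c\in[k]$, add a new row $Y(z,c)$ of stage $i+1$. Its vertex for an interval $I$ is adjacent to $z$ and to the two vertices of $Y$ for the halves of $I$. It ranks $c$ first, then $I\setminus\{c\}$, and then the other colors. The graph is bipartite and $3$-degenerate, and it has at most $(h+1)k^{2h+1}=2^{O(h^2)}$ vertices.

Suppose that $\phi$ is a stable $k$-coloring with priority order $<$. Call a row \emph{good} if each of its vertices weakly prefers every color in its interval to its assigned color. The row of stage $0$ is good.

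Given a good row $Y$ of stage less than $h$, let $z$ be its last vertex under $<$. Consider the vertex $v$ of $Y(z,\phi(z))$ for an interval $I$. Since $v$ ranks $\phi(z)$ first, we have $z<v$. Hence $v$ comes after all of its neighbors in $Y$. As $Y$ is good, $\phi(v)$ lies in neither half of $I$. Thus $\phi(v)\notin I\cup\{\phi(z)\}$, and the new row is good.

At stage $h$, this gives $\phi(v)\notin[k]$, a contradiction. To obtain exactly $n$ vertices, take $h$ as large as possible and add isolated vertices.
\end{proof}

Nevertheless, bounded degeneracy guarantees a subpolynomial palette.

\begin{theorem}\label{thm:degenerate-upper}
For every fixed $d\ge1$, every $d$-degenerate graph $G$ on $n$ vertices satisfies $\chiStable(G)\le2^{O((\log n)^{d/(d+1)})}$.
\end{theorem}

We use the following variant of the lower bound of \citet{dinitz2008} on the weight of low-depth spanning trees on a line.

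\begin{lemma}\label{lem:intervals}
Let $\mathcal{I}$ be a family of integer intervals in $\{0,\dots,T-1\}$ whose sizes sum to $\beta T$. If each set $\{0,\dots,x\}$ with $x<T$ is a union of at most $d$ members of $\mathcal{I}$, then $(2\beta+1)^d\ge T/2$.
\end{lemma}

\begin{proof}
Call a point \emph{light} if it lies in at most $2\beta$ members. At least $T/2$ points are light. For a light point $x$, take at most $d$ members whose union is $\{0,\dots,x\}$. Repeatedly select one of them that contains the smallest light point not yet covered, until all light points up to $x$ are covered. Each selection has at most $2\beta$ possibilities given the previous ones, so there are at most $(2\beta+1)^d$ possible sequences. The sequence determines $x$ as the largest point covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate-upper}]
Let $C=2d$ and $k=C^T$, where $T$ is chosen below. For $0\le i\le T$, let $L_v(i)$ be the $C^i$ favorite colors of $v$. We process the vertices in the degeneracy order, giving each a level $\lambda(v)$ and a color $\phi(v)$.

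A parent $u$ \emph{blocks} level $i$ at $v$ if $\lambda(u)\ge i$ and $\phi(u)\in L_v(i)$. Let $\lambda(v)$ be the least level that is not blocked. If $\lambda(v)=T$, the procedure stops and fails. Otherwise, choose $\phi(v)$ uniformly from
\[
    L_v(\lambda(v))\setminus\bigcup\{L_u(\lambda(u)):u\text{ is a parent of }v,\ \lambda(u)<\lambda(v)\}.
\]
This set has at least $C^{\lambda(v)}/2$ elements.

If the procedure succeeds, order the vertices by increasing level, breaking ties in reverse degeneracy order. Let $u$ be a parent of $v$. If $u<v$, then $\phi(v)\notin L_u(\lambda(u))$ by the choice of $\phi(v)$. If $v<u$, then $\phi(u)\notin L_v(\lambda(v))$ because $\lambda(v)$ is not blocked. Thus $<$ is a priority order.

Suppose that the procedure fails. The levels blocked by a parent $u$ at $v$, if any, form an interval $\{a,\dots,\lambda(u)\}$ with $\phi(u)\in L_v(a)$. No such interval contains $\lambda(v)$, so $\{0,\dots,\lambda(v)-1\}$ is a union of at most $d$ of them. In particular, a vertex of level $i\ge1$ has a parent of level $i-1$. We obtain a chain $v_T,\dots,v_1$ in which $\lambda(v_i)=i$ and each vertex is a parent of the previous one.

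For each $i$, collect the intervals that cover $\{0,\dots,i-1\}$ at $v_i$. Every $b\in\{0,\dots,T-1\}$ occurs as a right endpoint. For each $b$, retain a longest collected interval $I_b$ that ends at $b$. The retained family still satisfies the hypothesis of Lemma~\ref{lem:intervals}. Hence $\sum_b|I_b|\ge T^{1+1/d}/5$ when $T\ge10^d$.

There are at most $nd^T$ possible chains. Given the chain, there are at most $dT^2$ choices for the vertex $v_i$, its parent $u$, and the left endpoint $a$ that give rise to $I_b$. The parents $u$ for different $b$ have different levels, so they are distinct. Fix all these choices. Conditioned on the history before $u$ is processed, the probability that $u$ receives level $b$ and a color in the fixed set $L_{v_i}(a)$ is at most $2C^{a-b}=4d\,C^{-|I_b|}$. The procedure therefore fails with probability at most
\[
    n(4d^3T^2)^T\,2^{-T^{1+1/d}/5}.
\]
This is less than one for a suitable $T=O((\log n)^{d/(d+1)})$.
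\end{proof}

\subsection{Interval Graphs and Pathwidth}

A \emph{path decomposition} of $G$ assigns each vertex $v$ a nonempty integer interval $I_v\subseteq[N]$, for some $N$, so that the intervals of adjacent vertices intersect. The \emph{pathwidth} $\pw(G)$ is the least $w$ for which this can be done with every point in at most $w+1$ intervals. An interval graph with clique number $\omega$ has pathwidth $\omega-1$.

\begin{theorem}\label{thm:pathwidth}
Every graph satisfies $\chiStable(G)\le\reach(G)\le50(\pw(G)+1)$. In particular, an interval graph with clique number $\omega$ satisfies $\omega\le\chiStable(G)\le50\omega$.
\end{theorem}

We first stretch the line so that few intervals overlap even after each is enlarged by a constant factor. This step uses the fixed-point map of \citet{nash1951}. We then orient the edges toward longer intervals.

\begin{proof}
Let $\omega=\pw(G)+1$, and fix an optimal path decomposition. Let $\mu$ be a strictly positive probability vector on $[N]$. For $x\in[N]$, let $I_{x,v}$ be the smallest interval containing $x$ and $I_v$. Fix a continuous function $\psi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,12]$ and $0$ on $[13,\infty)$, and set
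\[
    Q_x(\mu)=\sum_{v\in V}\psi\!\left(\frac{\mu(I_{x,v})}{\mu(I_v)}\right).
\]
The points $x$ to which $v$ contributes have mass at most $12\mu(I_v)$ on either side of $I_v$. Hence
\begin{equation}\label{eq:average}
    \sum_x\mu_xQ_x(\mu)\le25\sum_v\mu(I_v)\le25\omega.
\end{equation}

We claim that some $\mu$ satisfies $Q_x(\mu)\le50\omega$ for all $x$. For any probability vector $\nu$ on $[N]$, put
\[
    \mu_x=\tfrac12(\nu_x+1/N),\qquad
    \bar Q=\sum_x\nu_xQ_x(\mu),\qquad
    \delta_x=\max\{0,Q_x(\mu)-\bar Q\}.
\]
The map sending $\nu$ to the vector with entries $(\nu_x+\delta_x)/(1+\sum_y\delta_y)$ is continuous, so it has a fixed point by Brouwer's theorem. At this point, $\delta_x=\nu_x\sum_y\delta_y$ for all $x$. Some $x$ with $\nu_x>0$ has $Q_x(\mu)\le\bar Q$, which forces $\sum_y\delta_y=0$. Thus $Q_x(\mu)\le\bar Q$ for all $x$. Since $\nu_x\le2\mu_x$, inequality~\eqref{eq:average} gives $\bar Q\le50\omega$, as claimed.

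Fix this $\mu$, and replace the points $x\in[N]$ by consecutive closed segments of lengths $\mu_x$. Then $I_v$ becomes a segment $J_v$ of length $\mu(I_v)$. The \emph{scale} of $v$ is the integer $i$ with $2^{i-1}<\mu(I_v)\le2^i$, and its \emph{cell} is $\lfloor2^{-i}\min J_v\rfloor$. The cells of adjacent vertices of equal scale differ by at most one. List the vertices by increasing scale, with even cells before odd cells within a scale. Orient every edge forward in this list.

Within one scale $j$, a directed path changes cell at most once, so its segments of that scale cover length at most $3\cdot2^j$. Suppose that $v$ reaches a vertex $u$ of scale $i$. The union of the segments along the path is then a segment of length at most $\sum_{j\le i}3\cdot2^j=6\cdot2^i<12\mu(I_u)$. For any fixed $x\in I_v$, every such $u$ therefore contributes $1$ to $Q_x(\mu)$. Hence $\reach(G)\le50\omega$, and Theorem~\ref{thm:koy} completes the proof.
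\end{proof}

\section{Conclusion}

We showed that the largest stable chromatic number of a graph of maximum degree $\Delta$ is $2^{\Delta^{1-o(1)}}$, and we gave bounds for degenerate graphs and interval graphs. A factor of $\log^5\Delta$ remains between the exponents in Theorems~\ref{thm:koy} and~\ref{thm:main}. In particular, we do not know whether $2^{o(\Delta)}$ colors suffice when no vertex may be discarded. For $d$-degenerate graphs with $d\ge3$, it would be interesting to determine the correct power of $\log n$ in the exponent, which lies between $1/2$ and $d/(d+1)$.

\end{document}
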